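\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Uniform Roe algebras have a unique $C^*$-diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
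We study Cartan subalgebras of uniform Roe algebras without prescribing their spectrum. For any bounded geometry coarse space $X$, we show that every $C^*$-diagonal in $C^*_u(X)$ is conjugate to $\ell^\infty(X)$ by an inner automorphism. For an arbitrary Cartan subalgebra, the weak closure becomes conjugate to $\ell^\infty(X)$ after a finite index enlargement of the coarse structure. We deduce that over a metric space all Cartan subalgebras are co-separable, and that $C^*_u(\N)$ has only one Cartan subalgebra up to inner automorphism. This answers two questions of White and Willett.
\end{abstract}

\section{Introduction}

This paper is concerned with recognising the subalgebra $\ell^\infty(X)$ among all Cartan subalgebras of a uniform Roe algebra $C^*_u(X)$. The known uniqueness theorems assume that the competing subalgebra is already abstractly isomorphic to $\ell^\infty$. Our purpose is to do without this assumption.

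The pair $\ell^\infty(X)\subseteq C^*_u(X)$ determines the coarse structure of $X$. Uniqueness of the subalgebra is therefore a strong form of the \emph{rigidity} problem, which asks whether $C^*_u(X)$ alone determines $X$. \v{S}pakula and Willett \cite{SW} showed that it determines $X$ up to coarse equivalence among bounded geometry metric spaces with property A. Baudier, Braga, Farah, Khukhro, Vignati and Willett \cite{BBFKVW} later removed property A.

Cartan subalgebras of $C^*$-algebras were defined by Renault \cite{Ren}, following Kumjian's work \cite{Kum} on \emph{$C^*$-diagonals}. The latter are the Cartan subalgebras all of whose pure states extend uniquely to the ambient algebra; they correspond to principal groupoids. Ozawa and Popa \cite{OP} found II$_1$ factors with a single Cartan subalgebra up to inner automorphism. For $C^*$-algebras such behaviour is unusual, as Cartan subalgebras of the same algebra often have different spectra (see \cite{LR}).

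\smallskip

For this reason White and Willett \cite{WW} concentrated on \emph{Roe Cartan} subalgebras of $C^*_u(X)$. These are the Cartan subalgebras that are isomorphic to $\ell^\infty(\N)$ and \emph{co-separable}, meaning that they generate $C^*_u(X)$ together with a countable set. Their main result \cite[Theorem E]{WW} says that if $X$ is a bounded geometry metric space with property A, then each Roe Cartan subalgebra is conjugate to $\ell^\infty(X)$ by a unitary in $C^*_u(X)$. Vignati \cite[Theorem B]{Vig} has recently proved this without property A. Zhang \cite[Theorem 1.2]{Zha} then showed that arbitrary bounded geometry coarse spaces with isomorphic uniform Roe algebras are bijectively coarsely equivalent. Combined with \cite[Theorem 4.17 and Lemma 4.19]{WW}, this makes co-separability automatic, over a metric space, for Cartan subalgebras isomorphic to $\ell^\infty(\N)$; see \cite[Section 6]{BFV} for an earlier case.

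None of these results applies to a Cartan subalgebra of unknown spectrum, and Cartan subalgebras that are not isomorphic to $\ell^\infty$ do occur \cite[Example 3.3]{WW}. We consider the following questions, of which the second and fourth were raised in \cite[Remarks 3.4 and 3.5]{WW}.
\begin{itemize}
\itemsep-.1cm
\item How far from $\ell^\infty(X)$ can a Cartan subalgebra of $C^*_u(X)$ be?
\item If $X$ is a metric space, is every Cartan subalgebra co-separable?
\item Can uniqueness hold among \emph{all} Cartan subalgebras, for some infinite metric space?
\item Can a uniform Roe algebra contain an exotic $C^*$-diagonal?
\end{itemize}

Our answer to the first question uses a notion of index. Given coarse structures $\cE\subseteq\cF$ on a set, we say that $\cE$ has \emph{finite index} in $\cF$ if there is a single $F\in\cF$ such that every member of $\cF$ is contained in $E\circ F$ for some $E\in\cE$. This imitates the covering of a group by finitely many cosets of a subgroup.

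\begin{introthm}\label{A}
Let $(X,\cE)$ be a bounded geometry coarse space, and let $B$ be any Cartan subalgebra of $C^*_u(X;\cE)$. Then there are a bounded geometry coarse structure $\cF$ on $X$, containing $\cE$ with finite index, and a unitary $u\in C^*_u(X;\cF)$ such that
\[
B''=u\ell^\infty(X)u^*\quad\text{and}\quad B=C^*_u(X;\cE)\cap u\ell^\infty(X)u^*.
\]
\end{introthm}

This is proved in Section \ref{general}, along with the following consequence, which settles the second question.

\begin{introcor}\label{B}
Let $X$ be a bounded geometry coarse space and $B\subseteq C^*_u(X)$ a Cartan subalgebra.
\begin{enumerate}[(i)]
\itemsep-.1cm
\item There is a continuous map from $\beta X$ onto the spectrum of $B$ whose fibres have uniformly bounded finite cardinality.
\item If $X$ is a metric space, then $B$ is co-separable.
\end{enumerate}
\end{introcor}

By Theorem \ref{A}, exotic Cartan subalgebras can exist only if the coarse structure has a proper finite index enlargement. In Section \ref{line} we show that the half-line has none, and so answer the third question.

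\begin{introcor}\label{C}
Give $\N$ its usual metric. Then every Cartan subalgebra of $C^*_u(\N)$ has the form $u\ell^\infty(\N)u^*$ for a unitary $u\in C^*_u(\N)$.
\end{introcor}

The same statement is false for $\Z$; see Example \ref{involution}.

\smallskip

Our main result, proved in Section \ref{unique}, answers the last question. Every Roe Cartan subalgebra is a $C^*$-diagonal by \cite[Theorem B and Remark 3.5]{WW}, so the implication from (i) to (iii) below contains the uniqueness theorems of White--Willett and Vignati. It requires no countability hypothesis, no geometric hypothesis beyond bounded geometry, and no information on the spectrum of $B$.

\begin{introthm}\label{D}
Let $X$ be a bounded geometry coarse space. The following are equivalent for a Cartan subalgebra $B\subseteq C^*_u(X)$:
\begin{enumerate}[(i)]
\itemsep-.1cm
\item $B$ is a $C^*$-diagonal;
\item $B$ is abstractly isomorphic to $\ell^\infty(I)$ for some set $I$;
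\item $B=u\ell^\infty(X)u^*$ for some unitary $u\in C^*_u(X)$.
\end{enumerate}
In particular, $C^*_u(X)$ has exactly one $C^*$-diagonal up to inner automorphism.
\end{introthm}

For metric spaces, the equivalence of (ii) and (iii) can also be obtained by combining \cite{Vig} and \cite{Zha} as above. As far as we know, the implication from (i) to (iii) is new even for $X=\Z$.

The proofs do not rely on earlier rigidity theorems, but they borrow several ideas. The orthonormal basis and the coarse structure attached to a Cartan subalgebra come from \cite[Sections 2 and 4]{WW}. Hall's marriage theorem is used for this problem in \cite[Section 6]{WW}, and we check its hypothesis with an invertible controlled operator, as in \cite{Zha}. Lemma \ref{random} extends Zhang's fourth moment argument \cite[Lemma 4.2]{Zha}. The additional difficulty here is that the atomic masa $B''$ need not lie in $C^*_u(X)$, so the two bases do not play symmetric roles. We deal with this by applying the fourth moment argument to the image of $\ell^\infty(X)$ under the conditional expectation onto $B$. When $B$ is a $C^*$-diagonal, we then play the purity of certain states against the Marcus--Spielman--Srivastava paving theorem \cite{MSS} to show that $B=B''$.

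We do not determine which finite index enlargements arise in Theorem \ref{A}. Nor do we know whether any infinite finitely generated group satisfies the conclusion of Corollary \ref{C}.

\section{Atomic masas in uniform Roe algebras}\label{masas}

In this section we give a criterion for an atomic masa inside a uniform Roe algebra to be conjugate to the standard one, and a probabilistic lemma for verifying it. We first fix notation.

Inner products are linear in the second variable. For a set $X$, we write $(\delta_x)_{x\in X}$ for the standard basis of $\ell^2(X)$, and $p_S$ for the projection onto $\ell^2(S)$, with $p_x:=p_{\{x\}}$. An operator $a$ has matrix entries $a_{xx'}:=\langle\delta_x,a\delta_{x'}\rangle$, support $\supp(a):=\{(x,x')\mid a_{xx'}\neq0\}$, and diagonal part $\Delta(a)\in\ell^\infty(X)$.

\begin{definition}
A \emph{coarse structure} \cite{Roe} on a non-empty set $X$ is a family $\cE$ of subsets of $X\times X$ that contains the diagonal and is closed under subsets, finite unions, inverses, and the composition
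\[
E\circ F:=\{(x,z)\mid (x,y)\in E\text{ and }(y,z)\in F\text{ for some }y\}.
\]
It has \emph{bounded geometry} if for each $E\in\cE$ there is a finite bound on the number of points of $E$ in any row or column. The \emph{uniform Roe algebra} $C^*_u(X;\cE)$, or just $C^*_u(X)$, is the norm closure of the set of bounded operators on $\ell^2(X)$ with support in $\cE$. A metric space carries the coarse structure consisting of the sets on which the metric is bounded.
\end{definition}

Call $E\subseteq X\times X$ a \emph{matching} if it meets each row and each column at most once, and in that case let $v^E$ be the partial isometry whose matrix is the characteristic function of $E$. The norm of an operator supported on a matching is the supremum of the moduli of its entries. We use two standard facts about a bounded geometry coarse space $(X,\cE)$.
\begin{enumerate}[(F1)]
\item Each member of $\cE$ is a finite disjoint union of matchings \cite[Lemma 4.3]{WW}. Hence the operators $fv^E$, with $f\in\ell^\infty(X)$ and $E\in\cE$ a matching, span a dense subspace of $C^*_u(X)$.
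\item If $a\in C^*_u(X)$ and $\epsilon>0$, then $\{(x,x')\mid |a_{xx'}|\geq\epsilon\}$ is in $\cE$. Indeed, it lies in the support of any $b$ with $\|a-b\|<\epsilon$.
\end{enumerate}

We need the solution of the Kadison--Singer problem in the following form.

\begin{theorem}[Marcus, Spielman and Srivastava]\label{paving}
Let $I$ be a set, $a\in\cB(\ell^2(I))$ and $\epsilon>0$. Then there is a finite partition $I=I_1\sqcup\dots\sqcup I_r$ with $\|p_{I_k}(a-\Delta(a))p_{I_k}\|\leq\epsilon$ for all $k$.\qed
\end{theorem}

For finite self-adjoint matrices this is \cite[Theorem 6.1]{MSS}, with $r$ depending only on $\epsilon$ and a bound for $\|a\|$. Compactness of $\{1,\dots,r\}^I$ extends it to arbitrary $I$. For general $a$, take a common refinement of partitions for the real and imaginary parts.

\begin{lemma}\label{intertwine}
Let $V,W:\ell^2(I)\to H$ be isometries with $\inf_i|\langle W\delta_i,V\delta_i\rangle|>0$. Let $M\subseteq\cB(H)$ be a $C^*$-algebra containing $V\ell^\infty(I)V^*$ and $W\ell^\infty(I)W^*$. Then $WV^*\in M$.
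\end{lemma}

\begin{proof}
Put $a:=W^*V$ and $d:=\Delta(a)$, so $d$ is invertible in $\ell^\infty(I)$. Given $\epsilon>0$, take a partition as in Theorem \ref{paving}. The operator
\begin{equation}
\sum_k(Wp_{I_k}W^*)(Vp_{I_k}V^*)=W\Big(\sum_kp_{I_k}ap_{I_k}\Big)V^*
\end{equation}
belongs to $M$ and is within $\epsilon$ of $WdV^*$. Thus $WdV^*\in M$, and so $WV^*=(WdV^*)(Vd^{-1}V^*)\in M$.
\end{proof}

Here is the conjugacy criterion. The matching argument in its proof follows \cite{WW} and \cite{Zha}.

\begin{proposition}\label{criterion}
Let $(Z,\cE)$ be a bounded geometry coarse space and $(\eta_i)_{i\in I}$ an orthonormal basis of $\ell^2(Z)$. Suppose that $C^*_u(Z)$ contains all bounded operators that are diagonal for this basis, and that $\inf_i\|\eta_i\|_\infty>0$. Then there is a bijection $\sigma:I\to Z$ such that the unitary $\eta_i\mapsto\delta_{\sigma(i)}$ belongs to $C^*_u(Z)$.
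\end{proposition}

\begin{proof}
Choose $c>0$ and $h:I\to Z$ with $|\eta_i(h(i))|\geq c$ for all $i$. As $\sum_i|\eta_i(z)|^2=1$ for each $z$, the fibres of $h$ have at most $c^{-2}$ points. We may therefore write $I=I_1\sqcup\dots\sqcup I_m$ with $h$ injective on each $I_k$. Let $w_k$ be the partial isometry that sends $\delta_{h(i)}$ to $\eta_i$ for $i\in I_k$, and kills the other standard basis vectors. By Lemma \ref{intertwine}, $w_k\in C^*_u(Z)$.

Define $J_k:\ell^2(I)\to\ell^2(Z)$ by $J_k\delta_i=\delta_{h(i)}$ for $i\in I_k$, and $J_k\delta_i=0$ otherwise. Then $\sum_kw_kJ_k$ is the unitary $\delta_i\mapsto\eta_i$. Choose $E\in\cE$ and operators $b_k$ supported in $E$ with $\|w_k-b_k\|<1/m$. The operator
\begin{equation}
b:=\sum_{k=1}^mb_kJ_k:\ell^2(I)\to\ell^2(Z)
\end{equation}
is at distance less than one from a unitary, so is invertible.

Join $i\in I$ to $z\in Z$ when $(z,h(i))\in E$. This gives a locally finite bipartite graph, and $\langle\delta_z,b\delta_i\rangle=0$ unless $i$ and $z$ are joined. As $b$ and $b^*$ are injective, comparing dimensions shows that every finite subset of $I$, and every finite subset of $Z$, has at least as many neighbours as elements. Hall's theorem for locally finite graphs gives injections $I\to Z$ and $Z\to I$ along edges. The proof of the Cantor--Schr\"oder--Bernstein theorem turns these into a bijection $\sigma:I\to Z$ with $(\sigma(i),h(i))\in E$ for all $i$.

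Each $E_k:=\{(\sigma(i),h(i))\mid i\in I_k\}$ is a matching in $\cE$. The element $\sum_kv^{E_k}w_k^*$ of $C^*_u(Z)$ sends $\eta_i$ to $\delta_{\sigma(i)}$ for every $i$.
\end{proof}

To obtain the lower bound in Proposition \ref{criterion}, we only need a weak consequence of bounded geometry.

\begin{definition}
An operator $a\in\cB(\ell^2(Z))$ is \emph{tight} if $\|a\delta_{z_n}\|\to0$ for every sequence $(z_n)$ in $Z$ such that $\|a\delta_{z_n}\|_\infty\to0$.
\end{definition}

If $Z$ is a bounded geometry coarse space, then every $a\in C^*_u(Z)$ is tight. Indeed, given $\epsilon>0$, there are $k\in\N$ and an operator within $\epsilon$ of $a$ that has at most $k$ non-zero entries in each column. It follows that
\begin{equation}\label{tight}
\|a\delta_z\|\leq\epsilon+\sqrt{k}\,\|a\delta_z\|_\infty\quad\text{for all }z\in Z.
\end{equation}

When the $a_j$ are rank one projections, the next lemma and its proof are essentially \cite[Lemma 4.2]{Zha}. It will be important to allow general positive operators.

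\begin{lemma}\label{random}
Let $(a_j)_{j\in J}$ be positive operators on $\ell^2(Z)$ with $\sum_ja_j=1$ strongly, and suppose that $\sum_jf(j)a_j$ is tight for every $f:J\to\{\pm1\}$. If $(z_n)$ is a sequence in $Z$ such that
\[
s_n:=\sup_{z\in Z}\sum_{j\in J}|\langle\delta_z,a_j\delta_{z_n}\rangle|^2\to0,
\]
then $\sum_j\|a_j\delta_{z_n}\|^2\to0$.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the conclusion holds, so we may assume that $\sum_ns_n<\infty$. Choose the signs $f(j)$ independently and uniformly, and set
\begin{equation}
\zeta_n:=\sum_jf(j)a_j\delta_{z_n},\qquad s_{n,z}:=\sum_j|\langle\delta_z,a_j\delta_{z_n}\rangle|^2.
\end{equation}
Only countably many of the vectors $a_j\delta_{z_n}$ are non-zero, and each has countable support, so there are no measurability issues. Every partial sum of $\sum_jf(j)a_j$ lies between $-1$ and $1$. Hence $\|\zeta_n\|\leq1$, and
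\begin{equation}\label{second}
\sum_zs_{n,z}=\sum_j\|a_j\delta_{z_n}\|^2=\mathbb{E}\|\zeta_n\|^2\leq1.
\end{equation}
For complex scalars $c_j$, expanding the fourth power gives $\mathbb{E}|\sum_jf(j)c_j|^4\leq3(\sum_j|c_j|^2)^2$. Therefore
\begin{equation}
\mathbb{E}\|\zeta_n\|_\infty^4\leq\sum_z\mathbb{E}|\zeta_n(z)|^4\leq3\sum_zs_{n,z}^2\leq3s_n.
\end{equation}
This is summable in $n$, so $\|\zeta_n\|_\infty\to0$ almost surely. By tightness, $\|\zeta_n\|\to0$ almost surely. The result follows from \eqref{second} and bounded convergence.
\end{proof}

\section{General Cartan subalgebras and finite index coarse structures}\label{general}

This section contains the proofs of Theorem \ref{A} and Corollary \ref{B}. All our ambient algebras are unital, so the definitions from \cite{Ren,Kum} take the following form.

\begin{definition}
Let $A$ be a unital $C^*$-algebra and $B\subseteq A$ a maximal abelian $^*$-subalgebra. A \emph{normaliser} of $B$ is an element $n\in A$ with $nBn^*\cup n^*Bn\subseteq B$. We call $B$ a \emph{Cartan subalgebra} if its normalisers generate $A$ and it is the range of a faithful conditional expectation. It is a \emph{$C^*$-diagonal} if, in addition, each pure state on $B$ has only one extension to a state on $A$.
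\end{definition}

The first part of the argument works in greater generality. Until the end of Proposition \ref{conjugate}, we assume only the following.
\begin{itemize}
\item[($*$)] $A\subseteq\cB(\ell^2(X))$ is a $C^*$-algebra of tight operators containing $\ell^\infty(X)$, and $B$ is a Cartan subalgebra of $A$.
\end{itemize}
Put $D:=B''$ and $\widetilde{A}:=C^*(A,D)$. The next two lemmas adapt results of White and Willett to this setting.

\begin{lemma}\label{basis}
There is an orthonormal basis $(\xi_y)_{y\in Y}$ of $\ell^2(X)$ such that $B$ contains the projection $q_y$ onto $\C\xi_y$ for each $y$. The algebra $D$ consists of all bounded operators that are diagonal for this basis, and $B=A\cap D$. The conditional expectation
\[
P:\cB(\ell^2(X))\to D,\qquad P(a):=\sum_yq_yaq_y
\]
maps $A$ into $B$.
\end{lemma}

\begin{proof}
Write $x\sim x'$ if $p_xAp_{x'}\neq0$, that is, if the corresponding matrix unit is in $A$. This is an equivalence relation. For each class $S$, the projection $p_S$ is central in $A$, and so belongs to $B$. Thus $p_SB$ is a Cartan subalgebra of $p_SA$, and the latter contains the compact operators on $\ell^2(S)$. By \cite[Theorem 2.6]{WW}, a Cartan subalgebra of a concrete $C^*$-algebra containing the compact operators contains a complete orthogonal family of rank one projections. Applying this to each class gives the basis.

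As $B$ is abelian and contains every $q_y$, it consists of diagonal operators, and $D$ is as described. Maximality of $B$ gives $B=A\cap D$. Finally, let $P_0:A\to B$ be a conditional expectation. For $a\in A$ we have $q_yaq_y\in\C q_y\subseteq B$, so $q_yP_0(a)q_y=P_0(q_yaq_y)=q_yaq_y$. Hence $P(a)=P_0(a)\in B$.
\end{proof}

Let $V:\ell^2(Y)\to\ell^2(X)$ be the unitary $\delta_y\mapsto\xi_y$. As in \cite[Definition 4.11]{WW}, for a normaliser $n$ and $\epsilon>0$ we set
\begin{equation}
G_{n,\epsilon}:=\{(y',y)\in Y\times Y\mid|\langle\xi_{y'},n\xi_y\rangle|\geq\epsilon\}.
\end{equation}
Let $\cF$ consist of all subsets of finite unions of such sets.

\begin{lemma}\label{envelope}
The family $\cF$ is a bounded geometry coarse structure on $Y$, and $\widetilde{A}=VC^*_u(Y;\cF)V^*$.
\end{lemma}

\begin{proof}
In this proof, matrices and supports refer to the basis $(\xi_y)$. If $n$ is a normaliser, then $nq_yn^*$ and $n^*q_yn$ are diagonal and have rank at most one. So $n\xi_y$ and $n^*\xi_y$ are multiples of basis vectors, and $n$ is supported on a matching. It follows that each $G_{n,\epsilon}$ is a matching, and that
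\begin{equation}
G_{n,\epsilon}^{-1}=G_{n^*,\epsilon},\qquad G_{n,\epsilon}\circ G_{n',\epsilon'}\subseteq G_{nn',\epsilon\epsilon'}.
\end{equation}
Since $G_{1,1}$ is the diagonal, this proves the first statement.

A normaliser $n$ is within $\epsilon$ of the operator obtained by deleting its entries outside $G_{n,\epsilon}$. As the normalisers generate $A$, we get $\widetilde{A}\subseteq VC^*_u(Y;\cF)V^*$. Conversely, a bounded operator with support in $\cF$ is a finite sum of bounded operators, each supported in some $G_{n,\epsilon}$. Each such summand has the form $nd$ with $d\in D$, so lies in $\widetilde{A}$.
\end{proof}

We now compare the two bases. Set
\begin{equation}
t_{xy}:=|\xi_y(x)|^2\qquad(x\in X,\ y\in Y).
\end{equation}
Every row and every column of this matrix sums to one.

\begin{lemma}\label{bounds}
There is $c>0$ such that every row and every column of $(t_{xy})$ has an entry that is at least $c^2$.
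\end{lemma}

\begin{proof}
Suppose first that $\sup_xt_{xy_n}\to0$ for some sequence $(y_n)$ in $Y$. By Lemma \ref{envelope}, $V^*\ell^\infty(X)V\subseteq C^*_u(Y;\cF)$, so Lemma \ref{random} applies to the family $(V^*p_xV)_{x\in X}$ on $\ell^2(Y)$. For every $y\in Y$,
\begin{equation}
\sum_x|\langle\xi_y,p_x\xi_{y_n}\rangle|^2=\sum_xt_{xy}t_{xy_n}\leq\sup_xt_{xy_n}.
\end{equation}
The lemma gives $\sum_x\|p_x\xi_{y_n}\|^2\to0$, which is impossible as this sum is one. Hence
\begin{equation}
\kappa:=\inf_y\sup_xt_{xy}>0.
\end{equation}

Now suppose that $\sup_yt_{x_ny}\to0$ for some sequence $(x_n)$ in $X$. We do not yet know that the elements of $D$ are tight, so we cannot simply interchange the bases. Instead, consider the positive operators
\begin{equation}
a_j:=P(p_j)=\sum_yt_{jy}q_y\qquad(j\in X).
\end{equation}
As $P$ is normal, these sum to one, and $\sum_jf(j)a_j=P(f)$ for every $f:X\to\{\pm1\}$. This operator is in $B\subseteq A$ by Lemma \ref{basis}, so is tight. Thus Lemma \ref{random} applies again. For $x\in X$, the Cauchy--Schwarz inequality for the probability weights $(t_{jy})_{y\in Y}$ gives
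\begin{align}
\sum_j|\langle\delta_x,a_j\delta_{x_n}\rangle|^2
&=\sum_j\Big|\sum_yt_{jy}\,\xi_y(x)\overline{\xi_y(x_n)}\Big|^2\nonumber\\
&\leq\sum_j\sum_yt_{jy}t_{xy}t_{x_ny}=\sum_yt_{xy}t_{x_ny}\leq\sup_yt_{x_ny}.
\end{align}
We conclude that $\sum_j\|a_j\delta_{x_n}\|^2\to0$. This contradicts
\begin{equation}
\sum_j\|a_j\delta_{x_n}\|^2=\sum_yt_{x_ny}\sum_jt_{jy}^2\geq\kappa^2,
\end{equation}
so $\inf_x\sup_yt_{xy}>0$ as well.
\end{proof}

\begin{proposition}\label{conjugate}
Assume $(*)$. The basis in Lemma \ref{basis} can be indexed by $Y=X$ in such a way that the unitary $u:\delta_x\mapsto\xi_x$ belongs to $\widetilde{A}$. With this indexing,
\[
D=u\ell^\infty(X)u^*\quad\text{and}\quad\widetilde{A}=C^*_u(X;\cF).
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{envelope} and \ref{bounds}, Proposition \ref{criterion} applies to the space $(Y,\cF)$ and the basis $(V^*\delta_x)_{x\in X}$. Conjugating the resulting unitary by $V$, we obtain a bijection $\sigma:X\to Y$ such that $u:\delta_x\mapsto\xi_{\sigma(x)}$ is in $\widetilde{A}$. Use $\sigma$ to identify $Y$ with $X$, so that $V=u$. Then $D=u\ell^\infty(X)u^*$, and Lemma \ref{envelope} gives $C^*_u(X;\cF)=u^*\widetilde{A}u=\widetilde{A}$.
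\end{proof}

For the rest of the section we take $A=C^*_u(X;\cE)$, which satisfies ($*$) by \eqref{tight}. We keep the indexing of Proposition \ref{conjugate}, so $t_{xy}=|u_{xy}|^2$, and the constant $c$ of Lemma \ref{bounds}.

\begin{proof}[Proof of Theorem \ref{A}]
We have $C^*_u(X;\cE)\subseteq\widetilde{A}=C^*_u(X;\cF)$, so $\cE\subseteq\cF$ by (F1) and (F2). In view of Lemma \ref{basis} and Proposition \ref{conjugate}, it remains to prove that the index is finite. Set
\begin{equation}
K:=\{(x,y)\mid|u_{xy}|\geq c\},
\end{equation}
which is in $\cF$ by (F2). Fix an operator $b$ with $\|u-b\|<c$ whose support $F$ is in $\cF$. We claim that for each $G\in\cF$ there is $E\in\cE$ with
\begin{equation}\label{cosets}
K\circ G\subseteq E\circ F.
\end{equation}

It is enough to treat $G=G_{n,\epsilon}$. Let $g(t):=\max\{t,\epsilon^2\}^{-1/2}$ and $n':=ng(n^*n)$. This is a contraction in $A$, and if $(y',y)\in G$ then $n'\xi_y$ is a unimodular multiple of $\xi_{y'}$. So if also $(x,y')\in K$, then
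\begin{equation}
|(n'u)_{xy}|=|\langle\delta_x,n'\xi_y\rangle|=|u_{xy'}|\geq c.
\end{equation}
Since $\|n'u-n'b\|<c$, we can choose an operator $a$, with support $E\in\cE$, so close to $n'$ that $\|n'u-ab\|<c$. Then $(ab)_{xy}\neq0$ for all $(x,y)\in K\circ G$. As $\supp(ab)\subseteq E\circ F$, this proves \eqref{cosets}.

By Lemma \ref{bounds}, $K$ meets every row, so $K\circ K^{-1}$ contains the diagonal. Given $G\in\cF$, we apply \eqref{cosets} to $K^{-1}\circ G$ and obtain $G\subseteq K\circ K^{-1}\circ G\subseteq E\circ F$ for some $E\in\cE$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
For (i), the inclusion $B\subseteq D\cong\ell^\infty(X)$ induces a continuous surjection from $\beta X$ onto the spectrum of $B$. Let $\omega_1,\dots,\omega_m$ be distinct ultrafilters in one fibre. As $P(A)\subseteq B$, the state
\begin{equation}
\phi(a):=\lim_{y\to\omega_i}\langle\xi_y,a\xi_y\rangle=\lim_{y\to\omega_i}\langle\xi_y,P(a)\xi_y\rangle\qquad(a\in A)
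\end{equation}
does not depend on $i$. Choose $h:X\to X$ with $|\xi_y(h(y))|\geq c$ for all $y$. We can partition $X$ into at most $c^{-2}$ sets on each of which $h$ is injective. One of these sets belongs to $l\geq mc^2$ of the ultrafilters, say $\omega_1,\dots,\omega_l$. The images $h_*\omega_1,\dots,h_*\omega_l$ are then distinct, so there are pairwise disjoint sets $S_i\in h_*\omega_i$ for $i\leq l$. Since $\phi(p_{S_i})\geq c^2$, we get $lc^2\leq1$. Thus $m\leq c^{-4}$.

For (ii), let $\epsilon\in(0,1]$. Choose an operator $b$, with support $F\in\cF$, such that $\|u-b\|<\epsilon$. A graph of bounded degree has a finite proper colouring. Hence there is a partition $X=X_1\sqcup\dots\sqcup X_r$ such that $(x,x')\notin F\circ F^{-1}$ whenever $x$ and $x'$ are distinct points of the same piece. We record two properties of this partition.

First, let $d=ufu^*$ be a contraction in $D$. It is within $3\epsilon$ of $bfb^*$, which is supported in $F\circ F^{-1}$. The contractive maps $\Delta$ and $a\mapsto\sum_kp_{X_k}ap_{X_k}$ agree on operators with such support, so
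\begin{equation}\label{pinch}
\Big\|\Delta(d)-\sum_kp_{X_k}dp_{X_k}\Big\|\leq6\epsilon.
\end{equation}

Second, for $f\in\ell^\infty(X)$ we have
\begin{equation}
\Delta(P(f))(x)=\sum_{x'}\rho_{xx'}f(x'),\quad\text{where}\quad\rho_{xx'}:=\sum_yt_{xy}t_{x'y}.
\end{equation}
Lemma \ref{bounds} gives $\rho_{xx}\geq c^4$. In any row or column of $(t_{xy})$, the entries outside $F$ sum to at most $\epsilon^2$. If $(x,x')\notin F\circ F^{-1}$, then for each $y$ at least one of $(x,y)$ and $(x',y)$ is outside $F$. Hence, for $x\in X_k$,
\begin{equation}
\sum_{x'\in X_k\setminus\{x\}}\rho_{xx'}\leq\sum_{y:\,(x,y)\notin F}t_{xy}+\sum_yt_{xy}\sum_{x':\,(x',y)\notin F}t_{x'y}\leq2\epsilon^2.
\end{equation}
So the map $f\mapsto p_{X_k}\Delta(P(f))$ on the Banach space $\ell^\infty(X_k)$ is within $2\epsilon^2$ of multiplication by a function that is at least $c^4$. It is therefore invertible if $2\epsilon^2<c^4$. As $P(f)\in B$, in that case
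\begin{equation}\label{onto}
\ell^\infty(X_k)=p_{X_k}\Delta(B)\quad\text{for all }k.
\end{equation}

Let $\mathcal{S}$ be the countable set of projections $p_{X_k}$ obtained from $\epsilon=1,\frac12,\frac13,\dots$. By \eqref{pinch}, $C^*(B,\mathcal{S})$ contains $\Delta(B)$, and then by \eqref{onto} it contains $\ell^\infty(X)$. If $X$ is a metric space, applying (F1) to the sets $\{(x,x')\mid d(x,x')\leq N\}$, for $N\in\N$, shows that $A$ is generated by $\ell^\infty(X)$ and countably many partial isometries. Hence $B$ is co-separable.
\end{proof}

\section{The half-line and the line}\label{line}

In this section we prove Corollary \ref{C}, and show that it fails for $\Z$.

\begin{lemma}\label{ray}
Let $\cE$ be the usual coarse structure on $\N=\{0,1,2,\dots\}$. If $\cF$ is a bounded geometry coarse structure containing $\cE$ with finite index, then $\cF=\cE$.
\end{lemma}

\begin{proof}
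Let $F\in\cF$ witness the finite index. Enlarging $F$, we may assume that it contains the diagonal. Define
\begin{equation}
m(y):=\max\{x\mid(x,y)\in F\},
\end{equation}
so $m(y)\geq y$. We claim that
\begin{equation}\label{control}
\sup_{(y,y')\in G}|m(y)-m(y')|<\infty\quad\text{for every }G\in\cF.
\end{equation}
We may assume that $G=G^{-1}$. There is $s$ such that $F\circ G\subseteq E\circ F$, where $E=\{(x,x')\mid|x-x'|\leq s\}$. If $(y,y')\in G$, then $(m(y),y')\in F\circ G$, so $m(y)$ is within $s$ of some $x$ with $(x,y')\in F$. Thus $m(y)\leq m(y')+s$, and symmetry gives \eqref{control}.

Applying \eqref{control} to $\{(y,y+1)\mid y\in\N\}$ and to $F$, we find $r$ such that
\begin{equation}
|m(y+1)-m(y)|\leq r\quad\text{and}\quad|m(m(y))-m(y)|\leq r
\end{equation}
for all $y$. As $m(y)$ tends to infinity in steps of size at most $r$, each $x\geq m(0)$ is within $r$ of some $m(y)$. Then
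\begin{equation}
|m(x)-x|\leq|m(x)-m(m(y))|+|m(m(y))-m(y)|+|m(y)-x|\leq r^2+2r.
\end{equation}
So $m$ is at bounded distance from the identity, and \eqref{control} says that every $G\in\cF$ is in $\cE$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $B$ be a Cartan subalgebra, and take $\cF$ and $u$ from Theorem \ref{A}. By Lemma \ref{ray}, $u\in C^*_u(\N)$. Hence $u\ell^\infty(\N)u^*$ is contained in $C^*_u(\N)$, and so equals $B$.
\end{proof}

Conversely, a symmetry of the space can produce an exotic Cartan subalgebra. The construction below is that of \cite[Example 3.3]{WW}, where it is carried out for the space of square numbers.

\begin{example}\label{involution}
Let $X$ be a bounded geometry metric space and $A:=C^*_u(X)$. Let $\tau$ be an involution of $X$ without fixed points that preserves the coarse structure and satisfies $\sup_xd(x,\tau(x))=\infty$. For instance, take $X=\Z^N$ and $\tau(x)=(1,0,\dots,0)-x$.

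Write $X=Z\times\{0,1\}$ as a set, with $\tau$ flipping the second coordinate. On $\ell^2(X)=\ell^2(Z)\otimes\C^2$, put
\begin{equation}
v:=1\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad s:=1\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Then $vAv=A$, while $v\notin A$ by (F2). Let $D$ be the algebra of operators that are diagonal for the basis consisting of the vectors $\delta_z\otimes(1,\pm1)/\sqrt2$, and let $B:=A\cap D$. We check that $B$ is a Cartan subalgebra.
\begin{enumerate}[(i)]
\item As $A$ contains the compact operators, $B$ contains the minimal projections of $D$. So $B'=B''=D$, and $B$ is maximal abelian in $A$.
\item The faithful conditional expectation onto $D$ sends $a$ to $\frac12(a'+va'v)$, where $a'$ is the block diagonal part of $a$ for the blocks $\{z\}\times\{0,1\}$. Since $\supp(a')\subseteq\supp(a)$, it maps $A$ into $B$.
\item By (F1), $A$ is the closed span of those of its elements that have the form $a=w\otimes e_{ij}$, with $w$ supported on a matching and $e_{ij}$ a matrix unit. For such $a$, the operator $a+vav$ is $w\otimes1$ or $(w\otimes1)v$, and $a-vav=\pm s(a+vav)$. Both are in $A$ and normalise $D$, hence also $B$. Their average is $a$.
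\end{enumerate}
As $v\in D\setminus B$, the algebra $B$ is not weakly closed, so it is not unitarily conjugate to $\ell^\infty(X)$.
\end{example}

\section{Uniqueness of $C^*$-diagonals up to inner automorphism}\label{unique}

We now prove Theorem \ref{D}. The unitary of Proposition \ref{conjugate} lies in $C^*(A,B'')$, so the remaining task is to show that a $C^*$-diagonal is weakly closed. We keep the notation of Section \ref{general}, and write $q_T:=\sum_{y\in T}q_y$ for $T\subseteq Y$.

\begin{proposition}\label{closed}
Assume $(*)$. If $B$ is a $C^*$-diagonal, then $B=D$.
\end{proposition}

\begin{proof}
Fix $T_0\subseteq Y$ and an ultrafilter $\omega$ on $Y$ containing $T_0$. The main work is to find $T\in\omega$ with $T\subseteq T_0$ and $q_T\in B$. Define a state on $\cB(\ell^2(X))$ by
\begin{equation}
\phi(a):=\lim_{y\to\omega}\langle\xi_y,a\xi_y\rangle.
\end{equation}
Let $\pi$ be its GNS representation, with cyclic vector $\Omega$. Note that $\pi(q_T)\Omega=\Omega$ for $T\in\omega$. One piece of any finite partition of $Y$ belongs to $\omega$, so Theorem \ref{paving}, applied in the basis $(\xi_y)$, gives
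\begin{equation}\label{excise}
\inf_{T\in\omega}\|q_Taq_T-\phi(a)q_T\|=0\quad\text{for all }a\in\cB(\ell^2(X)).
\end{equation}
Replacing $a$ by $a^*a$, we also get
\begin{equation}\label{localnorm}
\inf_{T\in\omega}\|aq_T\|=\|\pi(a)\Omega\|\quad\text{for all }a\in\cB(\ell^2(X)).
\end{equation}
In both formulas, shrinking $T$ does not increase the norm on the left.

By Lemma \ref{bounds} there is $h:Y\to X$ with $|\xi_y(h(y))|\geq c$ for all $y$. Its fibres have at most $c^{-2}$ points, so it is injective on some $Y_0\in\omega$, which we may take inside $T_0$. Let $w\in\cB(\ell^2(X))$ be the partial isometry with $w\xi_y=\delta_{h(y)}$ for $y\in Y_0$, and $w\xi_y=0$ otherwise. Then $|\phi(w^*)|\geq c$. We do not yet know that $w$ is in $A$, but we do have
\begin{equation}\label{inA}
wq_Tw^*=p_{h(T)}\in A\quad\text{for all }T\subseteq Y_0.
\end{equation}

\medskip\noindent\textbf{Step one: irreducibility.}
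Let $H_0$ be the closure of $\pi(A)\Omega$. For $T\in\omega$ with $T\subseteq Y_0$, line \eqref{inA} shows that $H_0$ contains
\begin{equation}
\pi(wq_Tw^*)\Omega=\pi(w)\pi(q_Tw^*q_T)\Omega.
\end{equation}
By \eqref{excise}, these vectors come arbitrarily close to $\phi(w^*)\pi(w)\Omega$. As $\phi(w^*)\neq0$, the unit vector $\pi(w)\Omega$ is in $H_0$.

The restriction of $\phi$ to $B$ is a character. Its extensions to $A$ form a face of the state space of $A$, and by hypothesis this face is the single point $\phi|_A$. So $\phi|_A$ is pure, and $A$ acts irreducibly on $H_0$. In particular $\pi(w)\Omega$ is cyclic for this action, so there is $a\in A$ with
\begin{equation}\label{return}
\|\pi(aw-1)\Omega\|<1/8.
\end{equation}

\medskip\noindent\textbf{Step two: a projection in $B$.}
By \eqref{localnorm} and \eqref{return}, there is $T\in\omega$ with $T\subseteq Y_0$ and $\|awq_T-q_T\|<1/8$. The positive operator
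\begin{equation}
e:=(awq_T)(awq_T)^*=ap_{h(T)}a^*
\end{equation}
belongs to $A$, and $\|e-q_T\|\leq\frac28+\frac1{64}<\frac13$. Thus $P(e)$ is a positive element of $B$ with $\|P(e)-q_T\|<1/3$. Viewed as a function on $Y$, it is greater than $2/3$ on $T$ and less than $1/3$ off $T$. The continuous functional calculus gives $q_T\in B$.

\medskip\noindent\textbf{Step three: compactness.}
We have shown that each ultrafilter containing $T_0$ contains a set $T\subseteq T_0$ with $q_T\in B$. The closure of $T_0$ in $\beta Y$ is compact, so $T_0$ is a finite union of such sets. Hence $q_{T_0}\in B$. As $T_0$ was arbitrary, $B$ contains every projection in $D$, and so $B=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $A=C^*_u(X)$. If (i) holds, then $B=D$ by Proposition \ref{closed}. If (ii) holds, then $B=D$ as in \cite[Proposition 2.7]{WW}. Indeed, the projections of $B$ then form a complete lattice. For $T\subseteq Y$, the supremum of $\{q_y\mid y\in T\}$ in this lattice is dominated by $1-q_{y'}$ for each $y'\notin T$, so it equals $q_T$.

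In either case $\widetilde{A}=C^*(A,D)=A$. Proposition \ref{conjugate} now gives a unitary $u\in A$ with $B=u\ell^\infty(X)u^*$, which is (iii).

Clearly (iii) implies (ii). It also implies (i), because $\ell^\infty(X)$ is a $C^*$-diagonal: a state extending the character given by an ultrafilter $\omega$ takes the same value on $a$ and on $p_Sap_S$ for every $S\in\omega$, so it is determined by \eqref{excise} for the standard basis.
\end{proof}

We close with two further consequences. The first describes all isomorphisms between uniform Roe algebras. For metric spaces it follows from \cite[Theorems A and C]{Vig}. In general, the existence of a bijective coarse equivalence is \cite[Theorem 1.2]{Zha}.

\begin{corollary}
Let $(X,\cE)$ and $(X',\cE')$ be bounded geometry coarse spaces, and let $\alpha:C^*_u(X)\to C^*_u(X')$ be a $^*$-isomorphism. Then there is a bijection $f:X\to X'$ carrying $\cE$ onto $\cE'$ such that, up to an inner automorphism of $C^*_u(X')$, $\alpha$ is conjugation by the unitary $\delta_x\mapsto\delta_{f(x)}$.
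\end{corollary}

\begin{proof}
By Theorem \ref{D}, we may assume that $\alpha(\ell^\infty(X))=\ell^\infty(X')$. Then $\alpha(p_x)=p_{f(x)}$ for a bijection $f$. Write $x\sim y$ when the matrix unit $e_{xy}$ is in $C^*_u(X)$. In that case $\alpha(e_{xy})=\lambda(x,y)e_{f(x)f(y)}$, where $|\lambda(x,y)|=1$ and $\lambda(x,y)\lambda(y,z)=\lambda(x,z)$. Choosing a base point in each class, we can write $\lambda(x,y)=g(x)\overline{g(y)}$ with $|g|=1$. After conjugating by a unitary in $\ell^\infty(X')$, we may therefore assume that $\lambda=1$. Applying $\alpha$ to $p_xap_y$ now gives $\alpha(a)_{f(x)f(y)}=a_{xy}$ for all $a$, $x$ and $y$. By (F1) and (F2), $f$ carries $\cE$ onto $\cE'$.
\end{proof}

The second consequence uses the extra generality in ($*$). For a bounded geometry metric space $X$, the \emph{quasi-local algebra} $C^*_{ql}(X)$ consists of those $a\in\cB(\ell^2(X))$ such that for each $\epsilon>0$ there is $r$ with $\|p_Sap_{S'}\|<\epsilon$ whenever $d(S,S')>r$. It equals $C^*_u(X)$ when $X$ has property A \cite{SZ}. Fu, Li and Zhang \cite[Corollary B]{FLZ} have shown that $\ell^\infty(X)$ is a Cartan subalgebra of $C^*_{ql}(X)$ if and only if $X$ has property A.

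\begin{corollary}
Let $X$ be a bounded geometry metric space. Then $C^*_{ql}(X)$ contains a $C^*$-diagonal if and only if $X$ has property A.
\end{corollary}

\begin{proof}
If $X$ has property A, then $\ell^\infty(X)$ is a $C^*$-diagonal in $C^*_{ql}(X)=C^*_u(X)$. Conversely, a quasi-local operator satisfies \eqref{tight}, with $k$ a bound on the cardinality of the balls of radius $r$. So any $C^*$-diagonal $B\subseteq C^*_{ql}(X)$ satisfies ($*$). By Propositions \ref{conjugate} and \ref{closed}, $B$ is conjugate to $\ell^\infty(X)$ by a unitary in $C^*_{ql}(X)$. Hence $\ell^\infty(X)$ is a Cartan subalgebra of $C^*_{ql}(X)$, and $X$ has property A by the result just quoted.
\end{proof}

\end{document}
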